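\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathcal O}
\newcommand{\sH}{\mathcal H}
\newcommand{\sI}{\mathcal I}
\newcommand{\sK}{\mathcal K}
\newcommand{\sF}{\mathcal F}
\newcommand{\sX}{\mathcal X}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
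\newcommand{\V}{\mathbf V}
\newcommand{\D}{\mathbf D}
\newcommand{\uPi}{\underline{\Pi}}
\newcommand{\et}{\text{\'et}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ev}{\operatorname{ev}}

\title{Intersection cohomology in integral $p$-adic Hodge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the theory of Fontaine--Messing and Faltings to intersection cohomology with $p$-power torsion coefficients, where the decomposition theorem is not available. We prove: a) in the Fontaine--Laffaille range, the intersection de Rham complex of Sheng--Zhang computes the \'etale intersection cohomology of a crystalline local system, with its Galois action; b) in the same range, the torsion intersection cohomology of a singular projective variety with equisingular reduction is Fontaine--Laffaille, and is given by an explicit de Rham formula; c) intersection de Rham complexes in characteristic $p$ satisfy Poincar\'e duality and weak Lefschetz in every dimension.
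\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theorem of Cattani--Kaplan--Schmid \cite{CKS} and Kashiwara--Kawai \cite{KK} rests on two properties of the intersection complex of a variation of Hodge structure: it carries a Hodge theory, and it computes topological intersection cohomology. Sheng and Zhang \cite{SZ} established the first property for crystals in positive characteristic. In this paper we establish the second, and carry the resulting theory over to singular varieties.

Let $k$ be a perfect field of characteristic $p\geq 5$, $W=W(k)$, $K=W[1/p]$ and $G_K=\mathrm{Gal}(\bar K/K)$. Let $X$ be a smooth projective $W$-scheme with geometrically connected fibers of dimension $n\geq1$. Let $D\subset X$ be a relative simple normal crossing divisor (SNCD), with complement $j:U\to X$. By a \emph{Fontaine module of weight $\leq w$}, where $w\leq p-2$, we mean a $p$-power torsion object $M$ of Faltings' category $MF^\nabla_{[0,w]}(X,D)$ \cite{Fa,LYZ}. It determines a local system $\LL=\V(M)$ on $U_K$, the Pontryagin dual of Faltings' $\D(M)$. Over $\mathrm{Spec}\,W$ these objects are the Fontaine--Laffaille modules. There $\V$ is exact and fully faithful, it preserves length, and its image is stable under subquotients \cite{FL}.

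Write $\Omega^*(M)$ for the logarithmic de Rham complex, and put $\Omega_c^*(M)=\Omega^*(M)(-D)$. The basic result of the subject is the following generalization of the theorem of Fontaine--Messing \cite{FM}.

\begin{theorem}[{Faltings \cite[Theorems 4.1, 5.3]{Fa}}]\label{Faltings}
If $n+w\leq p-2$, the groups $\HH^i(X,\Omega^*(M))$ and $\HH^i(X,\Omega_c^*(M))$ are Fontaine--Laffaille modules, and $\V$ takes them to $H^i(U_{\bar K},\LL)$ and $H^i_c(U_{\bar K},\LL)$.
\end{theorem}

Between these two complexes lies the intersection de Rham complex $\Omega^*_{int}(M)$ of \cite{SZ}. For $pM=0$, Sheng and Zhang showed that its cohomology groups are Fontaine--Laffaille modules, but did not relate them to the generic fiber. The natural candidate there is
$$IH^i(X_{\bar K},\LL)=H^{i-n}(X_{\bar K},j_{!*}\LL[n]).$$
For a curve, $IH^1$ is the image of $H^1_c$ in $H^1$, and Theorem \ref{Faltings} applies. In higher dimension intersection cohomology has no such description. Our first result is the comparison in general.

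\begin{theoremA}[Theorem \ref{main}]
If $n+w\leq p-2$, the Hodge to de Rham spectral sequence of $\Omega^*_{int}(M)$ degenerates at $E_1$. Each $\HH^i(X,\Omega^*_{int}(M))$, with its Hodge filtration, is canonically a Fontaine--Laffaille module, and there is a canonical $G_K$-isomorphism
$$\V\big(\HH^i(X,\Omega^*_{int}(M))\big)\cong IH^i(X_{\bar K},\LL).$$
For arbitrary $n$, such a structure and such an isomorphism exist in all degrees $i\leq p-3-w$.
\end{theoremA}

The second result concerns singular varieties. With $\Q_p$-coefficients, their intersection cohomology is a direct summand of the cohomology of a resolution \cite{BBD}, and inherits its $p$-adic Hodge theory. This fails with torsion coefficients, even for primes far larger than the dimension \cite{Wi}. We call a morphism $f:X\to\PP^N_W$ \emph{equisingular} if on the special fiber it can be stratified by smooth morphisms, compatibly with $D$ (Definition \ref{equising}). In characteristic zero every morphism has such a stratification.

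\begin{theoremB}[Theorem \ref{singular}]
Let $f:X\to \PP^N_W$ be equisingular, and let $n+w\leq p-2$. Then the cohomology groups of every subquotient, defined over $K$, of a perverse cohomology sheaf of $Rf_*j_!\LL$ or $Rf_*Rj_*\LL$ come from Fontaine--Laffaille modules of weight $\leq n+w$. In particular, if $f$ embeds $U_K$ in $Y=f(X)$, this holds for $IH^i(Y_{\bar K},\LL)$. The corresponding module is given by the de Rham formula \eqref{formula}.
\end{theoremB}

The singularities of $Y$ are otherwise unrestricted. Here is an instance; for the current interest in torsion intersection cohomology of Shimura varieties see \cite{CHZ}.

\begin{corollary*}[Corollary \ref{examples}]
Consider the minimal compactification of the Siegel modular variety of genus $g$ and full level at least $3$ and prime to $p$. If $g(g+1)/2\leq p-2$, its intersection cohomology with coefficients in $\Z/p^m$ is Fontaine--Laffaille at $p$.
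\end{corollary*}

The last result belongs to characteristic $p$ alone and needs no bound on the dimension.

\begin{theoremC}[Corollaries \ref{WL}, \ref{PD} and Remark \ref{periodic}]
Let $M$ be a periodic de Rham bundle, in the sense of \cite{SZ}, on a $W_2(k)$-liftable smooth projective variety of dimension $n$ with a SNCD. Then $\HH^i(\Omega^*_{int}(M))$ is dual to $\HH^{2n-i}(\Omega^*_{int}(M^\vee))$. Restriction to a transversal hypersurface section of large degree is bijective on $\HH^i(\Omega^*_{int}(M))$ for $i<n-1$ and injective for $i=n-1$.
\end{theoremC}

The proofs turn on the following point. Allow poles along one ample divisor and impose zeros along another. By Beilinson's basic lemma \cite{Be}, cohomology then becomes an exact functor on perverse sheaves, so intersection cohomology does become the image of $H^n_c$ in $H^n$. We prove that the same happens to $\Omega^*_{int}(M)$, with its filtration (Theorem \ref{conc}). After that only ordinary cohomology with mixed supports has to be compared.

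This way of computing cohomology goes back to Beilinson, Saito \cite{Sa} and Nori \cite{No}; compare also \cite{dCM}. The use of sections of large degree is Berthelot's \cite{Ber}. Our period map and its injectivity follow the pattern of \cite{Fa,FM}. Rational comparison theorems with mixed supports are treated in \cite{Ya,LLZ}, and rational intersection cohomology of rigid spaces in \cite{Yang}. Degeneration for $\Omega^*_{int}(M)$ is due to \cite{SZ} when $pM=0$, and to \cite{Zh} on products of curves.

\begin{remark*}
We do not know whether equisingularity is necessary in Theorem B. Our range is that of Theorem \ref{Faltings}, which is one less than that of \cite{SZ}. For $pM=0$, the filtered module in Theorem A is the one studied in \cite{SZ}. Its Frobenius is built here from the crystalline Frobenius, and there from an explicit homotopy; we do not compare the two constructions.
\end{remark*}

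Section 2 proves the concentration theorem and Theorem C. Sections 3 and 4 prove Theorems A and B, and Section 5 gives applications. The period map is constructed in the Appendix.

\section{Concentration theorem}

In this section $n$ is arbitrary. Write $D=\sum_{i\in\Lambda}D_i$. For $I\subset\Lambda$ put $D_I=\bigcap_{i\in I}D_i$ and $\partial_I=\sum_{i\notin I}D_i|_{D_I}$. Let $V_I=M|_{D_I}$. For $i\in I$ let $N_i\in\mathrm{End}(V_I)$ be the residue of $\nabla$ along $D_i$, and put $N_J=\prod_{i\in J}N_i$.

We shall often choose hypersurfaces of large degree transversal to finitely many smooth subvarieties of $\PP^N_k$. This is possible by Bertini's theorem, or by \cite[Theorem 1.3]{Po} if $k$ is finite. Their equations are then lifted to $W$.

\subsection{The construction}
Call a coherent sheaf on a smooth $W$-scheme \emph{split} if it is locally a direct sum of sheaves $\sO/p^e$. A short exact sequence of split sheaves stays exact on every $W$-smooth closed subscheme. By \cite[Theorem 2.1]{Fa}, the category $MF$ of filtered Frobenius modules on a small affine with a Frobenius lifting is abelian, the functors $Fil^r$ are exact on it, and their values are split.

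\begin{lemma}\label{MF}
Locally on $D_I$, the sheaf $V_I$ is an object of $MF$, and $N_i:V_I\to V_I(-1)$ is a morphism in $MF$.
\end{lemma}
\begin{proof}
This is the observation of \cite[\S4.2]{SZ}. In coordinates adapted to $D$, the lifting $t_i\mapsto t_i^p$ preserves $D_I$, so the divided Frobenii $\varphi_r$ restrict to $V_I$. Their horizontality gives $N_i\varphi_r=\varphi_{r-1}N_i$.
\end{proof}

Thus the images and cokernels of the $N_J$, and their filtration steps, are split and commute with restriction to smaller strata.

Let $A,B$ be divisors such that $D+A+B$ is a relative SNCD. Put
$$\Omega^*(M;A,B)=M\otimes\Omega^*_{X/W}(\log(D+A+B))(-B),$$
and $\Omega_c^*(M;A,B)=\Omega^*(M;A,B)(-D)$. In adapted coordinates let $\omega_J=\bigwedge_{i\in J}d\log t_i$ for $J\subset\Lambda$. Let $\eta$ run over the monomials in the remaining basic logarithmic forms. Define
$$F_I=\bigoplus_{J,\eta}\,(N_{I\cap J}V_I)(-B)\;\omega_J\wedge\eta\ \subset\ \Omega^*(M;A,B)|_{D_I}.$$
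This consists of the forms whose residue along $D_J$ has coefficients in $N_JV_I$, for each $J\subset I$. So it is independent of coordinates. It is a subcomplex, and $F_I\subset F_{I'}|_{D_I}$ for $I'\subset I$. We set
$$\Omega^*_{int}(M;A,B)=\{\alpha\in\Omega^*(M;A,B):\ \alpha|_{D_I}\in F_I\text{ for all }I\}.$$
All subcomplexes carry the filtration induced by the Hodge filtration. The symbol $\Omega_?^*$ stands for any of $\Omega_c^*\subset\Omega^*_{int}\subset\Omega^*$.

\begin{lemma}\label{same}
$\Omega^*_{int}(M;0,0)$ is the complex $\Omega^*_{int}(M)$ of Sheng--Zhang.
\end{lemma}
\begin{proof}
By \cite[\S2.1]{SZ}, the latter is locally $\bigoplus M_J\,\omega_J\wedge\eta$, where
$$M_J=\sum_{J'\subset J}t_{J-J'}\nabla_{J'}M,\qquad t_J=\prod_{i\in J}t_i,\qquad \nabla_J=\prod_{i\in J}\nabla(t_i\partial/\partial t_i).$$
We must show that $x\in M_J$ if and only if $x|_{D_I}\in N_{I\cap J}V_I$ for all $I$. The condition is necessary, because $t_{J-J'}$ vanishes on $D_I$ unless $I\cap J\subset J'$.

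For the converse we use the descending induction of \cite[\S4.2]{SZ}. Suppose that $x$ satisfies the condition and vanishes on $D_{J'}$ for all $J'\subset J$ with $|J'|>c$. If $|J'|=c$, then $x|_{D_{J'}}$ lies in $t_{J-J'}V_{J'}\cap N_{J'}V_{J'}$. This equals $t_{J-J'}N_{J'}V_{J'}$, as the cokernel of $N_{J'}$ is split. So $x$ agrees on $D_{J'}$ with a section $t_{J-J'}\nabla_{J'}y$, which vanishes on $D_{J''}$ for every other $J''\subset J$ with $|J''|\geq c$. Subtracting these sections lowers $c$. After the step $c=0$ nothing remains.
\end{proof}

The three complexes $\Omega^*_?$ are cut out by three families $F^c\subset F\subset F^{\log}$. Here $F^{\log}_I=\Omega^*(M;A,B)|_{D_I}$, while $F^c_\emptyset=F_\emptyset$ and $F^c_I=0$ for $I\neq\emptyset$. Let $G$ be $Fil^r$ of one of these families, or a quotient of two such. Form the total complex
$$C(G)=\bigoplus_{I'\subset I}G_{I'}|_{D_I}\,[-|I-I'|].$$
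Its differential is made of $\nabla$, the restrictions $(I',I)\to(I',I\cup\{i\})$, and the natural maps $(I',I)\to(I'-\{i\},I)$. The pairs $I'\subset I$ are the cells of the cube $[0,1]^\Lambda$, and we use the signs of its cochain complex. The functor $C$ is exact on these families.

\begin{lemma}\label{cube}
The complex $C(G)$ has a finite filtration whose graded pieces are resolutions of the complexes $G_I(-\partial_I)$. For $G=Fil^rF^c,\,Fil^rF,\,Fil^rF^{\log}$, it is a resolution of the corresponding $Fil^r\Omega^*_?(M;A,B)$.
\end{lemma}
\begin{proof}
Filter by $|I'|$. The piece belonging to $I'$ is
$$G_{I'}\to\bigoplus_{i\notin I'}G_{I'}|_{D_{I'\cup\{i\}}}\to\cdots,$$
which resolves $G_{I'}(-\partial_{I'})$ because the terms of $G_{I'}$ are split. Hence the cubical differential has cohomology only in degree zero. That cohomology consists of the tuples $(\alpha_I)\in\bigoplus G_I$ with $\alpha_I=\alpha_\emptyset|_{D_I}$.
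\end{proof}

\subsection{Vanishing}
Fix a very ample line bundle $\sO(1)$ on $X$.

\begin{theorem}\label{conc}
There is an integer $d_0$ with the following property. Let $A,B$ be sums of hypersurface sections of degrees $\geq d_0$ such that $D+A+B$ is a relative SNCD, and let $r\in\Z$.
\begin{itemize}
\item[(i)] If $B\neq0$, then $\HH^i(Fil^r\Omega^*_?(M;A,B))=0$ for $i<n$.
\item[(ii)] If $A\neq 0$ and $B\neq0$, these groups vanish for $i\neq n$, and $\HH^n(Fil^r\Omega^*_{int}(M;A,B))$ is the image of
$$\HH^n(Fil^r\Omega^*_c(M;A,B))\to\HH^n(Fil^r\Omega^*(M;A,B)).$$
\end{itemize}
\end{theorem}

We need a form of the Akizuki--Nakano theorem that holds in every characteristic.

\begin{lemma}\label{AN}
Let $Z$ be smooth and projective over $k$ of pure dimension $z$, let $\partial\subset Z$ be a SNCD, and let $\mathcal G$ be a vector bundle. There is $d_0$ such that, for sums $A,B$ of hypersurface sections of degrees $\geq d_0$ with $\partial+A+B$ a SNCD, the group
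$$H^q\big(Z,\mathcal G\otimes\Omega^a_Z(\log(\partial+A+B))(-B)\big)$$
vanishes if $B\neq0$ and $a+q<z$, and also if $A\neq0$ and $a+q>z$.
\end{lemma}
\begin{proof}
Consider the following property of a transversal complete intersection $Z'\subset Z$:
$$H^q(Z',\mathcal G\otimes\Omega^a_{Z'}(\log\partial)(-e))=0\quad\text{for } e\geq d_0,\ a+q<\dim Z'.$$
It holds for $Z$ if $d_0$ is large, by Serre vanishing and duality. It passes from $Z'$ to a transversal section $Z''$ of degree $d$. This follows by induction on $a$ from the exact sequences
\begin{gather*}
0\to\Omega^a_{Z'}(\log\partial)(-d)\to\Omega^a_{Z'}(\log\partial)\to\Omega^a_{Z'}(\log\partial)|_{Z''}\to0,\\
0\to\Omega^{a-1}_{Z''}(\log\partial)(-d)\to\Omega^a_{Z'}(\log\partial)|_{Z''}\to\Omega^a_{Z''}(\log\partial)\to0.
\end{gather*}
Filter $\Omega^a_Z(\log(\partial+A+B))$ by the number of poles along $A+B$. The graded pieces are sums of sheaves $\Omega^{a-c}_{Z'}(\log\partial)$, where $Z'$ is an intersection of $c$ of the hypersurfaces. This proves the first vanishing. The second is Serre dual to the first for $\mathcal G^\vee(-\partial)$, with $A$ and $B$ exchanged.
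\end{proof}

\begin{proof}[Proof of Theorem \ref{conc}]
On $D_I$ consider the $\sO$-linear complexes
$$\mathsf K_I=\bigoplus_{J\subset I}N_JV_I\,\omega_J,\qquad
\mathsf Q_I=\bigoplus_{I',J\subset I}(V_I/N_{I'\cap J}V_I)\,\omega_J.$$
The summands have degrees $|J|$ and $|J|+|I-I'|$ respectively. The differential is $\sum N_i\,\omega_i\wedge$, to which we add, for $\mathsf Q_I$, the projections $I'\to I'-\{i\}$. These complexes do not depend on $A,B$. By Lemma \ref{MF} they are locally complexes in $MF$, with $\omega_J$ acting as a Tate twist. So their cohomology sheaves are split and commute with $Fil^r$. We claim that
\begin{equation}\label{bounds}
\sH^b(\mathsf K_I)=0\ \text{ for } b\geq|I|>0,\qquad \sH^b(\mathsf Q_I)=0\ \text{ for } b<|I|.
\end{equation}
The first statement holds because the last differential of $\mathsf K_I$ is onto. For the second, filter $\mathsf Q_I$ by $|J|$. If $i\in I-J$, the maps $I'\to I'-\{i\}$ are identities on the piece belonging to $J$, so that piece is acyclic. The piece $J=I$ lives in degrees $\geq|I|$.

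The sheaves $Fil^rM$, $Fil^r\sH^b(\mathsf K_I)(-\partial_I)$ and $Fil^r\sH^b(\mathsf Q_I)$ are iterated extensions of finitely many vector bundles on the $D_{I,k}$. Choose $d_0$ by Lemma \ref{AN} for all of them. Since $\mathsf K_\emptyset=M$, this gives the asserted vanishing for $\Omega^*$ and $\Omega^*_c$.

Put $\Omega_I^a=\Omega^a_{D_I/W}(\log(\partial_I+A+B))$. The residue sequence
$$0\to\Omega^1_I\to\Omega^1_{X/W}(\log(D+A+B))|_{D_I}\to\sO_{D_I}^{\,I}\to0$$
filters our complexes on $D_I$ by the number of factors in $\Omega^1_I$.

By Lemma \ref{cube}, $Fil^r\Omega^*_{int}/Fil^r\Omega^*_c$ is built from the $Fil^rF_I(-\partial_I)$ with $I\neq\emptyset$. These have graded pieces
$$\Omega^a_I(-B)\otimes Fil^{r-a}\mathsf K_I(-\partial_I)[-a].$$
If $A,B\neq0$, Lemma \ref{AN} shows that $\sH^b(\mathsf K_I)$ contributes only to total degree $n-|I|+b$. By \eqref{bounds},
\begin{equation}\label{upper}
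\HH^i(Fil^r\Omega^*_{int}/Fil^r\Omega^*_c)=0\quad\text{for } i\geq n.
\end{equation}

Next, $Fil^r\Omega^*/Fil^r\Omega^*_{int}$ is quasi-isomorphic to $C(Fil^rF^{\log}/Fil^rF)$. This time filter the cube by $|I|$, and then use the residue sequence. The graded pieces are
$$\Omega^a_I(-B)\otimes Fil^{r-a}\mathsf Q_I[-a].$$
If $B\neq0$, then $\sH^b(\mathsf Q_I)$ contributes only to total degrees $\geq n-|I|+b$. By \eqref{bounds},
\begin{equation}\label{lower}
\HH^i(Fil^r\Omega^*/Fil^r\Omega^*_{int})=0\quad\text{for } i<n.
\end{equation}
Now \eqref{lower} gives (i) for $\Omega^*_{int}$, and shows that $\HH^n(Fil^r\Omega^*_{int})$ injects into $\HH^n(Fil^r\Omega^*)$. Likewise \eqref{upper} gives the vanishing above degree $n$, and shows that $\HH^n(Fil^r\Omega^*_c)$ maps onto $\HH^n(Fil^r\Omega^*_{int})$.
\end{proof}

\begin{corollary}\label{WL}
Let $B$ be a hypersurface section of degree $\geq d_0$ with $D+B$ a relative SNCD. Then $\HH^i(X,Fil^r\Omega^*_{int}(M))\to\HH^i(B,Fil^r\Omega^*_{int}(M|_B))$ is bijective for $i<n-1$ and injective for $i=n-1$.
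\end{corollary}
\begin{proof}
The restriction map of complexes is onto, with kernel $Fil^r\Omega^*_{int}(M;0,B)$. Indeed this holds for each $Fil^rF_{I'}|_{D_I}$ by splitness, and Lemma \ref{cube} applies. Now use Theorem \ref{conc}(i).
\end{proof}

\subsection{Cohomology}
A \emph{system} consists of two finite families $(A_s)$, $(B_t)$ of hypersurface sections, each with at least $n+1$ members, such that $D+\sum A_s+\sum B_t$ is a relative SNCD. For nonempty sets of indices $S,T$ put $A_S=\sum_{s\in S}A_s$ and $B_T=\sum_{t\in T}B_t$. Enlarging $S$ or shrinking $T$ gives an inclusion between the complexes $\Omega^*_?(M;A_S,B_T)$. We write $\Tot$ for the total complex formed with \v Cech signs, where $(S,T)$ has degree $|S|-|T|$. The augmentations
\begin{equation}\label{cech}
\Omega^*_?(M)\longleftarrow\Tot_T\Omega^*_?(M;0,B_T)\longrightarrow\Tot_{S,T}\Omega^*_?(M;A_S,B_T)
\end{equation}
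are filtered quasi-isomorphisms. Indeed, near any point some $A_s$ and some $B_t$ are absent, and there the maps that add $s$ or remove $t$ are identities.

Take all degrees $\geq d_0$, and put
$$\sI^\bullet(M)=\Tot_{S,T}\HH^n(\Omega^*_{int}(M;A_S,B_T)).$$
Define $Fil^r\sI^\bullet(M)$ in the same way from $Fil^r\Omega^*_{int}$. Theorem \ref{conc} gives
\begin{equation}\label{cell}
\HH^i(X,Fil^r\Omega^*_{int}(M))=H^{i-n}(Fil^r\sI^\bullet(M)).
\end{equation}

\begin{corollary}\label{PD}
If $pM=0$, then $\HH^i(\Omega^*_{int}(M))$ is dual to $\HH^{2n-i}(\Omega^*_{int}(M^\vee))$.
\end{corollary}
\begin{proof}
By Serre duality, the transpose of $\HH^n(\Omega^*_c(M;A,B))\to\HH^n(\Omega^*(M;A,B))$ is the same map for $(M^\vee;B,A)$. So their images are dual. Under this duality, adding a divisor of poles is transpose to removing a divisor of zeros. Hence $\sI^\bullet(M)$ is dual to $\sI^\bullet(M^\vee)$, formed with the two families exchanged.
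\end{proof}

\begin{remark}\label{periodic}
For $pM=0$ this section uses only the special fiber and Lemma \ref{MF}. That lemma holds for one-periodic de Rham bundles on a $W_2(k)$-liftable pair, and every periodic de Rham bundle is a direct summand of a one-periodic one \cite[\S\S4.2--4.3]{SZ}. So Theorem \ref{conc} and its corollaries hold for periodic de Rham bundles. This proves Theorem C.
\end{remark}

\section{Crystalline-\'etale comparison theorem}

From now on $M$ is killed by $p^m$, and \'etale sheaves have coefficients in $\Z/p^m$.

\subsection{Affine pairs}
Let $E=E'+E''$ be a relative SNCD, and let $M$ be a Fontaine module on $(X,E)$ with $n+w\leq p-2$. Let $\LL_!$ be the extension of $\LL$ by zero across $E''$. Put
\begin{align*}
H^i_{dR}(E',E'')&=\HH^i\big(X,M\otimes\Omega^*_{X/W}(\log E)(-E'')\big),\\
H^i_{\et}(E',E'')&=H^i\big((X-E')_{\bar K},\LL_!\big).
\end{align*}
If $E_0$ is a further smooth divisor and $E+E_0$ is a relative SNCD, both theories have natural maps
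\begin{itemize}
\item[(a)] $H^i(E',E'')\to H^i(E'+E_0,E'')$,
\item[(b)] $H^i(E',E''+E_0)\to H^i(E'+E_0,E'')$,
\item[(c)] $H^i(E',E''+E_0)\to H^i(E',E'')$.
\end{itemize}
In (b) the module $M$ may have poles along $E_0$. If it has none, (b) is the composite of (c) and (a). The next statement is proved in the Appendix.

\begin{proposition}\label{period}
\begin{itemize}
\item[(i)] The Hodge spectral sequence of $H^*_{dR}(E',E'')$ degenerates at $E_1$, and the crystalline Frobenius makes each $H^i_{dR}(E',E'')$ a Fontaine--Laffaille module of weight $\leq n+w$.
\item[(ii)] There is a $G_K$-equivariant map $\gamma:\V(H^i_{dR}(E',E''))\to H^i_{\et}(E',E'')$. The Frobenius and $\gamma$ are natural in $M$ and commute with {\rm(a)} and {\rm(b)}.
\item[(iii)] If $pM=0$, then $\gamma$ is injective.
\end{itemize}
\end{proposition}

Call $(E',E'')$ an \emph{affine pair} if $(X-E')_K$ and $(X-E'')_K$ are affine.

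\begin{theorem}\label{affine}
For an affine pair both theories vanish in degrees $i\neq n$, and $\gamma$ is an isomorphism. The maps {\rm(a), (b), (c)} between affine pairs are morphisms of Fontaine--Laffaille modules and commute with $\gamma$.
\end{theorem}
\begin{proof}
Artin's theorem gives $H^i_{\et}(E',E'')=0$ for $i>n$. Poincar\'e duality exchanges $E'$ and $E''$, so the same holds for $i<n$. Suppose $pM=0$. By Proposition \ref{period}(iii), the de Rham groups also vanish for $i\neq n$. By Riemann--Roch their Euler characteristic is
$$\mathrm{rank}(M)\cdot(-1)^n\deg c_n(\Omega^1_{X/W}(\log E))=\mathrm{rank}(M)\cdot\chi((X-E)_{\bar K}).$$
As $K$ has characteristic zero, this is also the \'etale Euler characteristic. So the injection $\gamma$ is bijective. The general case follows by induction from $0\to pM\to M\to M/pM\to0$.

It remains to treat (c). On $H^n_{\et}$, the kernel of (a) is the Gysin image of the group $H^{n-2}_{\et}$ of the pair induced on $E_0$. That pair is affine of dimension $n-1$, so this group is zero. Hence (a) is injective on $H^n_{\et}$, and therefore also on $H^n_{dR}$. Now (b) is a morphism of Fontaine--Laffaille modules with image in the subobject defined by (a). Thus (c) is a morphism, and it commutes with $\gamma$ because (a) and (b) do.
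\end{proof}

\subsection{The basic lemma}
Let $\sF$ be a constructible complex on a projective $\bar K$-variety. For divisors $A,B$, let $a,b$ be the inclusions of their complements, and put $\sF_{A,B}=Ra_*a^*b_!b^*\sF$. Take two families of divisors, each with empty intersection on the support of $\sF$. The argument for \eqref{cech} gives a spectral sequence
\begin{equation}\label{ss}
E_1^{u,v}=\bigoplus_{|S|-|T|=u}H^v(\sF_{A_S,B_T})\ \Longrightarrow\ H^{u+v}(\sF).
\end{equation}

\begin{lemma}[{Beilinson \cite[Lemma 3.3]{Be}}]\label{basic}
Let $P$ be a perverse sheaf. Suppose that the $A_s,B_t$ are general hypersurface sections. Or suppose that they form a system on $X$, and that $P$ is constructible with respect to the strata of $D$. Then $H^v(P_{A_S,B_T})=0$ for $v\neq0$.
\end{lemma}
\begin{proof}
We recall the argument, which may be made over $\mathbb C$. In both cases all intersections of the hypersurfaces are transversal to a Whitney stratification for $P$. By local triviality, $Ra_*a^*$ and $b_!b^*$ commute on $P$. So the group is both the cohomology of a perverse sheaf on the affine complement of $A_S$, and the compactly supported cohomology of a perverse sheaf on the affine complement of $B_T$. Apply \cite[4.1.1--4.1.3]{BBD}.
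\end{proof}

Thus $h_{S,T}(P)=H^0(P_{A_S,B_T})$ is exact on such perverse sheaves, and \eqref{ss} gives
\begin{equation}\label{etcell}
H^i(P)=H^i(\Tot_{S,T}h_{S,T}(P)).
\end{equation}
This is $G_K$-equivariant when the data are defined over $K$.

\subsection{The comparison}

\begin{theorem}\label{main}
Theorem A holds. For $n+w\leq p-2$ the isomorphism is functorial in $M$.
\end{theorem}
\begin{proof}
Suppose $n+w\leq p-2$, and choose a system with degrees $\geq d_0$. By Theorem \ref{conc}, the $(S,T)$ term of $\sI^\bullet(M)$ is the image of
\begin{equation}\label{cto}
H^n_{dR}(A_S,D+B_T)\to H^n_{dR}(D+A_S,B_T),
\end{equation}
and the term of $Fil^r\sI^\bullet(M)$ is the image of $Fil^r$. Both pairs are affine. By Theorem \ref{affine}, $\sI^\bullet(M)$ is therefore a complex of Fontaine--Laffaille modules, with filtration $Fil^r\sI^\bullet(M)$. As $Fil^r$ is exact on such modules, \eqref{cell} gives the degeneration and the Fontaine--Laffaille structure.

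By Theorem \ref{affine} again, $\V$ takes \eqref{cto} to
$$h_{S,T}(j_!\LL[n])\to h_{S,T}(Rj_*\LL[n]),$$
compatibly with changes of $S$ and $T$. The sheaf $j_{!*}\LL[n]$ is the image of $j_!\LL[n]\to Rj_*\LL[n]$, and both $\V$ and $h_{S,T}$ are exact. Hence
$$\V(\sI^\bullet(M))\cong\Tot_{S,T}h_{S,T}(j_{!*}\LL[n]).$$
Taking cohomology and using \eqref{cell} and \eqref{etcell}, we obtain the isomorphism.

Enlarging the family $(A_s)$ gives a projection between the total complexes, and enlarging $(B_t)$ gives an inclusion. These respect the augmentations, the Frobenius and $\gamma$. Given two systems, there is a third whose union with either of them is a system. So nothing depends on the system. Functoriality follows by using one system for two modules.

Finally let $i\leq p-3-w$. We may assume $n>i+1$. Cut $X$ down to dimension $i+1$ by transversal sections of large degree. By Corollary \ref{WL} this does not change $\HH^i(Fil^r\Omega^*_{int})$. By transversality and \cite[4.1.2]{BBD} it does not change $IH^i$. The first part now applies.
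\end{proof}

\section{Direct image theorem}

\begin{definition}\label{equising}
A morphism $f:X\to\PP^N_W$ is \emph{equisingular} if each $D_{I,k}$, including $X_k$, is a finite union of smooth locally closed subvarieties $Z$, each of which $f$ maps smoothly onto a smooth locally closed subvariety of $\PP^N_k$.
\end{definition}

Let $f$ be equisingular. Choose hypersurfaces $A_0,\dots,A_n,B_0,\dots,B_n$ in $\PP^N_k$ one after another, so that all their intersections are transversal to all the $f(Z)$. At a point $x\in Z\subset D_{I,k}$, the equations of those passing through $f(x)$ have independent differentials on $T_xZ$, hence on $T_xD_{I,k}$. So for any lifts to $W$,
$$\Sigma=D+\sum f^*A_s+\sum f^*B_t$$
is a relative SNCD. The $W$-lifts are Zariski dense among all tuples of hypersurfaces over $\bar K$. We may therefore take them general, in the sense of Lemma \ref{basic}, for any given finite set of perverse sheaves. Put
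$$\mathcal J_{S,T}=\im\Big(\HH^n\big(\Omega^*_c(M;f^*A_S,f^*B_T)\big)\to\HH^n\big(\Omega^*(M;f^*A_S,f^*B_T)\big)\Big),$$
\begin{equation}\label{formula}
IH^i_{dR}(f,M)=H^{i-n}(\Tot_{S,T}\mathcal J_{S,T}).
\end{equation}

\begin{theorem}\label{singular}
Let $f$ be equisingular and $n+w\leq p-2$.
\begin{itemize}
\item[(i)] Let $\sF$ be $j_!\LL[n]$ or $Rj_*\LL[n]$, and let $P$ be a subquotient of ${}^p\sH^a(Rf_*\sF)$ defined over $K$. Then each $H^i(\PP^N_{\bar K},P)$ comes from a Fontaine--Laffaille module of weight $\leq n+w$.
\item[(ii)] Suppose that $f$ is an immersion on $U_K$, and let $Y=f(X)$. Then $IH^i_{dR}(f,M)$ is a Fontaine--Laffaille module, and
$$\V(IH^i_{dR}(f,M))\cong IH^i(Y_{\bar K},\LL).$$
\end{itemize}
\end{theorem}

The divisors $f^*A_s$ need not be ample, so we first pass beyond affine pairs.

\begin{lemma}\label{allpairs}
Let $(E',E'')$ range over the pairs with $D\leq E'+E''\leq\Sigma$. The groups $H^i_{dR}(E',E'')$ carry Fontaine--Laffaille structures of weight $\leq n+w$, with isomorphisms $\V(H^i_{dR}(E',E''))\cong H^i_{\et}(E',E'')$, all compatible with {\rm(a), (b), (c)}.
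\end{lemma}
\begin{proof}
Choose a system $(A'_s),(B'_t)$ on $X$ for the divisor $\Sigma$. The pairs $(E'+A'_S,E''+B'_T)$ are affine. By Theorem \ref{affine} and the argument for \eqref{cech}, in both theories
$$H^i(E',E'')=H^{i-n}\big(\Tot_{S,T}H^n(E'+A'_S,E''+B'_T)\big),$$
naturally for (a), (b), (c). Apply Theorem \ref{affine} term by term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{singular}]
Take the lifts general for the finitely many perverse sheaves that occur below. By proper base change, $(Rf_*\sF)_{A,B}=Rf_*(\sF_{f^*A,f^*B})$. Applying Lemma \ref{basic} to each perverse cohomology sheaf, we get
$$h_{S,T}({}^p\sH^aRf_*\sF)=H^a(X_{\bar K},\sF_{f^*A_S,f^*B_T}).$$
According to the choice of $\sF$, the right side is
$$H^{n+a}_{\et}(f^*A_S,D+f^*B_T)\quad\text{or}\quad H^{n+a}_{\et}(D+f^*A_S,f^*B_T).$$
By exactness, $h_{S,T}(P)$ is a $G_K$-subquotient of this group. By \eqref{etcell}, $H^i(P)$ is a subquotient of a finite sum of such groups. Lemma \ref{allpairs} and the stability of the image of $\V$ under subquotients give (i).

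In (ii), the intersection complex of $Y$ is by definition the image of
$${}^p\sH^0(Rf_*j_!\LL[n])\to{}^p\sH^0(Rf_*Rj_*\LL[n]).$$
So $h_{S,T}$ takes it to the image of the map between the two groups above, with $a=0$. By Lemma \ref{allpairs} this image is $\V(\mathcal J_{S,T})$, compatibly with changes of $S$ and $T$. Conclude by \eqref{etcell}.
\end{proof}

As $\V$ is fully faithful, $IH^i_{dR}(f,M)$ depends up to isomorphism only on $Y_K$ and $\LL$, and not on the resolution or the hypersurfaces.

\section{Applications}

We first obtain a mod $p$ counterpart of the Hodge decomposition of \cite{CKS,KK}.

\begin{corollary}
Let $pM=0$ and $n+w\leq p-2$, and let $(Gr\,M,\theta)$ be the associated Higgs bundle. Then
$$\dim_{\F_p}IH^i(X_{\bar K},\LL)=\dim_k\HH^i(X_k,\Omega^*_{int}(Gr\,M,\theta)).$$
\end{corollary}
\begin{proof}
By the intersection adaptedness theorem \cite[\S4.2]{SZ}, the complex on the right is $Gr\,\Omega^*_{int}(M)$. Apply Theorem \ref{main}.
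\end{proof}

Next, the mod $p$ topology of a singular variety can be read in characteristic $p$.

\begin{corollary}
In the situation of Theorem \ref{singular}{\rm(ii)}, the numbers $\dim IH^i(Y_{\bar K},\F_p)$ depend only on the morphism $f_k:(X_k,D_k)\to\PP^N_k$, and not on its lifting to $W$.
\end{corollary}
\begin{proof}
For $M=\sO_X/p$, the vector space \eqref{formula} is formed from de Rham complexes on $X_k$. It involves only the reductions of the hypersurfaces, and these can be chosen to be the same for any two liftings.
\end{proof}

\begin{corollary}\label{examples}
Let $Y$ have relative dimension $n\leq p-2$. In each of the following cases $IH^i(Y_{\bar K},\Z/p^m)$ is $\V$ of the module \eqref{formula}, for all $i$ and $m$.
\begin{itemize}
\item[(i)] $Y=f(X)$, where $f$ is an immersion on $U$ and $f(D_k)$ is finite.
\item[(ii)] $Y$ is a Schubert variety in the flag variety of a split reductive group.
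\item[(iii)] $Y$ is a connected component of the minimal compactification of a Siegel modular variety of full level $\nu\geq3$, where $p\nmid\nu$ and $k$ contains the $\nu$-th roots of unity.
\end{itemize}
\end{corollary}
\begin{proof}
We check equisingularity. In (i), use $U_k$ and the strata of $D_k$. In (ii), take a Bott--Samelson resolution with its standard boundary. Each $D_I$ is stable under the Borel subgroup, so over a Schubert cell it is the product of the cell with a fiber. Stratify that fiber by smooth varieties. In (iii), take a smooth projective toroidal compactification whose boundary is a SNCD. Each of its strata maps smoothly onto a stratum of $Y$, which is a smaller Siegel modular variety \cite[Chapters IV, V]{FC}.
\end{proof}

In type $A$, the primes that occur as torsion in the local intersection cohomology of Schubert varieties grow exponentially with the rank \cite{Wi}, while the dimension grows quadratically. So case (ii) includes primes at which the decomposition theorem fails.

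\section{Appendix}

We prove Proposition \ref{period}, in three parts. Cover the $p$-adic completion of $X$ by finitely many affines $\mathrm{Spf}\,R_a$ with \'etale coordinates $t_1,\dots,t_n$ such that $t_1\cdots t_n$ is an equation of $E$. We use the Frobenius liftings $t_i\mapsto t_i^p$.

\subsection{The Fontaine--Laffaille structure}
For each tuple $\underline a$ of indices, let $\mathcal D_{\underline a}$ be the completed logarithmic divided power envelope of the diagonal in the product of the charts. Let $\sK$ be the total complex of the de Rham complexes of the logarithmic crystal $M(-E'')$ on the $\mathcal D_{\underline a}$. As in \cite[Chapter IV]{Fa}, it computes $H^*_{dR}(E',E'')$ with its filtration, and it has divided Frobenii $\varphi_r:Fil^r\sK\to\sK$ for $r\leq p-2$. On the factor $\sO(-E'')$, Frobenius acts through $\sO(-pE'')\subset\sO(-E'')$. Taking unions of covers shows that the induced maps on cohomology are independent of choices and commute with (a) and (b).

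Put $\rho=n+w$, and let $\tilde\sK$ be the cone of
$$\delta:\bigoplus_{r=1}^{\rho}Fil^r\sK\to\bigoplus_{r=0}^{\rho}Fil^r\sK,$$
where $\delta$ sends $x\in Fil^r$ to $(x,-px)\in Fil^{r-1}\oplus Fil^r$. We claim that $\sum\varphi_r:\tilde\sK\to\sK$ is a quasi-isomorphism.

It suffices to check this on one chart, for $pM=0$. There $\tilde\sK$ becomes the Higgs complex of $(Gr\,M)(-E'')$, and $M$ is the Frobenius pullback of $Gr\,M$. The de Rham complex is then a direct sum indexed by monomials $t^c$, where $1\leq c_i\leq p$ if $t_i$ defines a component of $E''$ and $0\leq c_i<p$ otherwise. The summand for $t^c$ is the Koszul complex of the operators $c_i+\theta_i$ on $Gr\,M$. As the $\theta_i$ are nilpotent, it is acyclic unless $p$ divides every $c_i$. The map $\sum\varphi_r$ is an isomorphism onto the one remaining summand. This proves the claim.

It follows that the cokernel of $H^i(\delta)$ injects into $H^i(\sK)$. Its length is the length of $H^i(\sK)$ plus that of $\ker H^i(\delta)$. So $H^i(\delta)$ is injective and $\sum\varphi_r$ is onto $H^i(\sK)$. An element killed by $p$ in the kernel of $H^i(Fil^r\sK)\to H^i(Fil^{r-1}\sK)$ lies in $\ker H^i(\delta)$, so these kernels vanish. This proves Proposition \ref{period}(i).

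\subsection{The period map}
Let $C$ be the ring of bounded sequences in $\bar K$, modulo those tending to zero along a free ultrafilter. It is an algebraically closed, spherically complete field \cite[Chapter 3, \S2]{Ro}, and $G_K$ acts on it. Spherical completeness will serve, in the familiar way, to remove almost mathematics.

Let $A_{\inf}=W(\sO_C^\flat)$, $\mu=[\epsilon]-1$ and $\xi=\mu/\varphi^{-1}(\mu)$. Following Wach \cite{Wa} we use the ring
$$\Pi=A_{\inf}/\mu^{p-1},\qquad Fil^r\Pi=\xi^r\Pi\quad(0\leq r\leq p-2).$$
The modules $Fil^r\Pi$ and $\Pi/Fil^r\Pi$ have no $p$-torsion. In $\Pi$ we have $\varphi(\xi)=pu$ with $u$ a unit, so $\varphi_r=\varphi/p^r$ is defined on $Fil^r\Pi$. The element $\tau=\log[\epsilon]$ is $\mu$ times a unit. Hence
\begin{equation}\label{nonzero}
\tau^r\neq0\ \text{ in }\ \Pi/p=\sO_C^\flat/\mu^{p-1}\qquad\text{for } r\leq p-2.
\end{equation}
By \cite[\S\S5.2--5.3]{Fo}, $\Pi$ is the quotient of $A_{\rm cris}$ by the closed ideal generated by the divided powers of $\tau^{p-1}/p$. On that ideal $\varphi_r$ is divisible by $p$ for $r\leq p-2$. So filtered Frobenius homomorphisms lift uniquely, and for a Fontaine--Laffaille module $H$ killed by $p^m$ we have
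$$\D(H)=\mathrm{Hom}_{Fil,\varphi}(H,\Pi/p^m).$$

Let $\sX$ be the adic space of $X_C$, with the logarithmic structure of $E$. We work on its pro-Kummer \'etale site \cite{DLLZ}, to which $\LL$ extends as a local system. Put $\uPi=\mathbb A_{\inf}/\mu^{p-1}$. Give it the logarithmic structure generated by the Teichm\"uller lifts of compatible systems of $p$-power roots of sections of the logarithmic structure of $X$. Then $\uPi/p^m\to\sO^+_\sX/p^m$ is an exact logarithmic divided power thickening over $X$, so crystals can be evaluated on it. By the definition of $\D(M)$ (\cite[Chapter II]{Fa}, \cite{LYZ}), there is a map
$$\ev:M(\uPi)\to\LL\otimes\uPi$$
respecting $Fil^r$ and $\varphi_r$.

For a sheaf $\mathcal G$, let $\mathcal G_!\subset\mathcal G$ be the extension by zero from the complement of $E''$. The map $M(-E'')(\uPi)\to M(\uPi)$ is locally multiplication by $[h^\flat]$, where $h$ is an equation of $E''$. Since $[p^\flat]^p\in p\Pi$, it vanishes on the open neighborhood $|h|\leq|p|^{pm}$ of $E''$. So it lands in $M(\uPi)_!$. Crystalline cohomology is a derived limit over thickenings, so evaluation gives maps
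$$\beta:H^i(Fil^r\sK)\to H^i(\sX,Fil^rM(\uPi)_!).$$
By construction they are $G_K$-equivariant, and compatible with maps of crystals, with pullback and with cup products. For $r=0$ they are defined for any crystal, in any dimension.

They also commute with $\varphi_r$. To see this, let $\sX_a$ be the cover of the $a$-th chart obtained by extracting all $p$-power roots of the $t_i$. The map $R_a\to\uPi(\sX_a)$, $t_i\mapsto[t_i^\flat]$, commutes with Frobenius. Hence so do the induced maps $\mathcal D_{\underline a}\to\uPi(\sX_{\underline a})$, where $\sX_{\underline a}$ is the fiber product over $\sX$. And $\beta$ is computed by projecting $\sK$ to forms of degree zero and applying these maps.

Write $V=H^i_{\et}(E',E'')=H^i(\sX,\LL_!)$. When $p\LL=0$, the primitive comparison theorem states that
$$V\otimes\sO_C/p\to H^i(\sX,\LL_!\otimes\sO^+_\sX/p)$$
is an almost isomorphism. See \cite{Sc} for $E=0$, \cite[Theorem 6.2.1]{DLLZ} for $E''=0$, and \cite[\S\S2.2--2.3]{LLZ} in general. The sheaf $Fil^r\uPi$ has no $p$-torsion, and modulo $p$ it is a finite iterated extension of copies of $\sO^+_\sX/p$. So for every $\LL$ the map
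$$V\otimes Fil^r\Pi\to H^i(\sX,\LL_!\otimes Fil^r\uPi)$$
is an almost isomorphism, and it becomes bijective after applying the left exact functor $(-)_*$ of almost elements. Spherical completeness gives $(\sO_C/p)_*=\sO_C/p$. The property $N_*=N$ is stable under extensions, so it holds for $V\otimes Fil^r\Pi$. Therefore $\ev\circ\beta$ yields a $G_K$-equivariant map
$$\alpha:H^i_{dR}(E',E'')\to V\otimes\Pi$$
respecting $Fil^r$ and $\varphi_r$. This is the same as a map $V^\vee\to\D(H^i_{dR}(E',E''))$, and we let $\gamma$ be its dual. The map (a) is a pullback, and (b) comes from a map of crystals, so both commute with $\gamma$. This proves Proposition \ref{period}(ii).

\subsection{Injectivity}
Assume $pM=0$. We trivialize Tate twists by $\epsilon$.

\begin{lemma}[{cf.\ \cite[Chapter II]{Fa}}]\label{inverse}
There is a $\uPi$-linear map $\psi:\LL\otimes\uPi\to M(\uPi)$ with $\psi\circ\ev=\tau^w$.
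\end{lemma}
\begin{proof}
Put $M^*=M^\vee(-w)$. The definition of $\D$ gives a map $\psi:\D(M^*)\otimes\uPi\to M(\uPi)$, and hence a pairing $\D(M^*)\times\D(M)\to\uPi/p$. We show locally that this is a perfect pairing with values in $\F_p\tau^w$, so that $\D(M^*)\cong\LL$, and that $\psi\circ\ev=\tau^w$.

Let $R$ be a small connected chart, $\bar R$ its maximal normal extension \'etale away from $p$ and $E$, and $S$ the tilt of the completion of $\bar R$. Choose a basis $e_i$ of $M$ adapted to the filtration, with weights $r_i$ and $\varphi_{r_i}(e_i)=\sum a_{il}e_l$. Lift $u$ and the invertible matrix $a$ from $S/\mu^{p-1}$ to $S$, and put $\pi=\mu^{p-1}/u$. The elements of $\D(M)$ are the solutions modulo $\mu^{p-1}$ of
$$\pi^{-r_i}x_i^p=\sum_l a_{il}x_l .$$
As $r_i\leq p-2$, the left side is a contraction on $\mu^{p-1}S$. So every solution lifts uniquely to $S$. In the same way $\tau$ lifts to a solution of $\tilde\tau^p=\pi\tilde\tau$.

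Let $\Xi$ and $\Xi'$ be the square matrices formed by the lifts of bases of $\D(M)$ and $\D(M^*)$. Then
$$\Xi^{(p)}=\mathrm{diag}(\pi^{r_i})\,a\,\Xi,\qquad \Xi'^{(p)}=\mathrm{diag}(\pi^{w-r_i})\,{}^ta^{-1}\,\Xi'.$$
Over the connected ring $S[1/\mu]$ these equations are \'etale, so $\F_p$-independent solutions are linearly independent at every point. Thus $\Xi$ and $\Xi'$ are invertible there. The matrix $\tilde\tau^{-w}\,{}^t\Xi'\,\Xi$ is fixed by Frobenius, so it is an invertible matrix over $\F_p$. This shows that the pairing is perfect. In dual bases ${}^t\Xi'\,\Xi=\tilde\tau^w$, hence also $\Xi\,{}^t\Xi'=\tilde\tau^w$, which says that $\psi\circ\ev=\tau^w$.
\end{proof}

\begin{lemma}\label{top}
For $M=\sO_X/p$, the map $\alpha$ sends a generator of $H^{2n}_{dR}(0,E)\cong k$ to $\tau^n$ times a generator of $H^{2n}_{\et}(0,E)\otimes\Pi\cong\Pi/p$.
\end{lemma}
\begin{proof}
Teichm\"uller lifts map the Kummer sequence
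$$1\to\Z_p(1)\to(\hat\sO^{\flat+}_\sX)^\times\to(\hat\sO^+_\sX)^\times\to1$$
to the sequence $1\to1+Fil^1\to(\uPi/p)^\times\to(\sO^+_\sX/p)^\times\to1$. The crystalline Chern class is the boundary map of the latter sequence followed by the logarithm. So $\alpha(c_1^{\rm cris})=\pm\tau\,c_1^{\et}$ for every line bundle.

Let $n\geq2$. After enlarging $k$, blow up a $W$-point of $X-E$. This does not change the top cohomology in either theory. Let $c$ and $e$ be the de Rham and \'etale classes of the exceptional divisor in $H^2(E,0)$. As that divisor misses $E$, they lift to classes $c'$ and $e'$ in $H^2(0,E)$, and $e'e^{n-1}$ is a generator. A product of two compactly supported classes is unchanged if the support of either factor is forgotten. Hence
$$\alpha(c'c^{n-1})=\pm\tau^{n-1}\alpha(c')\,e^{n-1}=\pm\tau^{n-1}\alpha(c)\,e'e^{n-2}=\pm\tau^n e'e^{n-1}.$$
This is nonzero by \eqref{nonzero}, so $c'c^{n-1}$ is a generator.

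For $n=1$, apply this to $X\times\PP^1$. If $g$ is a generator for $X$, then $\tau\alpha(g)$ is $\tau^2$ times a generator. As $p\geq5$, it follows that $\alpha(g)$ is $\tau$ times a generator.
\end{proof}

\begin{proof}[Proof of Proposition \ref{period}{\rm(iii)}]
Put $H=H^i_{dR}(E',E'')$. The image of $V^\vee\to\D(H)$ is $G_K$-stable. So it equals $\D(H/H_0)$ for a Fontaine--Laffaille submodule $H_0$, and $\alpha$ vanishes on $H_0$. We must show that $H_0=0$.

Let $x\in H_0$. Then $\ev(\beta(x))$ is almost zero, and by Lemma \ref{inverse} so is $\tau^w\beta(x)$. Let $y$ be any class in the group $H^{2n-i}_{dR}(E'',E')$ formed with the crystal $M^\vee$. Since $\beta$ respects cup products, $\tau^w\alpha(x\cup y)=0$. By Lemma \ref{top}, this says that $\tau^{n+w}\cdot(x\cup y)=0$ in $\Pi/p$, where $x\cup y\in k$. By \eqref{nonzero}, $x\cup y=0$. The cup product is a perfect pairing by Serre duality, so $x=0$.
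\end{proof}

\end{document}
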